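\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\oC}{\overline{\CC}}
\newcommand{\oH}{\overline{\CH}}
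\newcommand{\oCm}{\overline{\CC^{-}}}
\newcommand{\oCp}{\overline{\CC^{+}}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\CoCone}{CoCone}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Quasi-abelian hearts beyond twin cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the heart of a twin cotorsion pair to \emph{linked pairs} of subcategories of an extriangulated category, and we determine exactly when this heart $\oH$ is quasi-abelian. The heart is always quasi-triangulated, and its kernel-cokernel pairs always form an exact structure. It is quasi-abelian if and only if it has cokernels, if and only if it has kernels, if and only if it is idempotent complete and every morphism into a suspension splits. Among linked pairs of cotorsion pairs, the twin ones are precisely those with zero suspension.

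As an application, let $\CW$ be a functorially finite, extension-closed subcategory of the cluster category $\CC$ of a connected acyclic quiver with at least two vertices. We show that $\CC/[\CW]$ is quasi-abelian only if $\CW=\Ker(\Hom_{\CC}(R,-))$ for a rigid object $R$.
\end{abstract}
\maketitle

\section{Introduction}

Cotorsion pairs originate in the work of Salce \cite{Sal} on abelian groups. Nakaoka \cite{Nak1} used their triangulated counterparts, the torsion theories of \cite{IY}, to unify hearts of $t$-structures with quotients by cluster-tilting subcategories. The theory now lives in an arbitrary extriangulated category $\CC$ \cite{NP,LN}. Given cotorsion pairs $(\CS,\CT)$ and $(\CU,\CV)$ on $\CC$, put $\CW=\CT\cap\CU$. Let $\CC^{-}$ (respectively, $\CC^{+}$) consist of the objects $X$ that admit a conflation $X\to W\to S$ (respectively, $V\to W\to X$) with $W\in\CW$, $S\in\CS$ and $V\in\CV$. The \emph{heart} is $\oH=\CH/[\CW]$, where $\CH=\CC^{-}\cap\CC^{+}$.

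This category has been studied for \emph{twin} cotorsion pairs, that is, when $\CS\subseteq\CU$. For triangulated $\CC$, it is semi-abelian by \cite{Nak2}, and Shah \cite[Thm. 3.4]{Shah} proved that it is quasi-abelian provided $\CH=\CC^{-}$ or $\CH=\CC^{+}$. These results were extended to extriangulated categories in \cite{LN} and \cite{HS}, respectively. Liu, Yang and Zhou \cite{LYZ} then showed that the heart of every twin cotorsion pair is quasi-abelian. The hypothesis that remains is the twin condition itself, and it excludes two familiar constructions.
\begin{enumerate}[(i)]
\item The quotient $\CC/[\CW]$ by a strongly functorially finite subcategory $\CW$ is pretriangulated \cite{Jor2,ZZ}. Liu, Liu and Zhou \cite{LLZ} recently proved that it is quasi-abelian if $\CW$ is \emph{hereditary-like}, meaning that the cones and cocones of $\CW$-approximations lie in $\CW$. This condition is not necessary (see Example \ref{exa:KZ}).
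\item The extended hearts $\CD^{\leq0}\cap\CD^{\geq1-n}$ of a $t$-structure are rarely quasi-abelian. Mochizuki, Nakaoka and Ogawa \cite{MNO} introduced \emph{quasi-triangulated} categories, which include both the quasi-abelian and the triangulated ones. They proved that the heart of an $n$-cotorsion pair on a triangulated category is quasi-triangulated, and indeed abelian $n$-truncated.
\end{enumerate}

In this article we replace the twin condition by the much weaker requirement that $(\CT,\CU)$ is \emph{linked} (see Definition \ref{def:linked}). Two cotorsion pairs give a linked pair as soon as
\begin{enumerate}[(C1)]
\item $\CS\cap\CT\subseteq\CW$ and $\CU\cap\CV\subseteq\CW$; and
\item every morphism from an object of $\CU$ to an object of $\CT$ factors through $\CW$.
\end{enumerate}
Hearts of twin cotorsion pairs, all the quotients in (i) and the extended hearts of $t$-structures are hearts of linked pairs. We prove that the heart of any linked pair, in any extriangulated category, is quasi-triangulated (see Theorem \ref{thm:qt}). In particular, it carries a suspension functor $\Sigma$.

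Our main result (see Theorem \ref{thm:main}) is then a necessary and sufficient condition: \emph{the heart $\oH$ of a linked pair is quasi-abelian if and only if it has cokernels, if and only if it has kernels, if and only if it is idempotent complete and every morphism $Z\to\Sigma X$ in $\oH$ splits.} Whether or not this holds, the kernel-cokernel pairs of $\oH$ form an exact structure. The theorems of \cite{Shah}, \cite{HS}, \cite{LYZ} and \cite{LLZ} on quasi-abelian hearts and quotients all belong to the case $\Sigma=0$. For cotorsion pairs we also prove the converse: $\Sigma=0$ forces the twin condition.

One might hope to treat two completely arbitrary cotorsion pairs. This is impossible: if either (C1) or (C2) is deleted, then the heart can have kernels and cokernels without being quasi-abelian (see Example \ref{exa:sharp}).

Several of our tools have a history. The reflections in \S\ref{sec:qt} are modelled on those of \cite{Nak2,LN}. Triangles obtained by reflecting cones occur in \cite{BR}, and in \cite{Nak3} for a different subquotient. Extensions that are simultaneously $\CW$-monic and $\CW$-epic are used in \cite{LLZ} to handle the case $\Sigma=0$ of (i). For quotients by rigid subcategories, Zhang and Zhou \cite{ZhZ} characterise the nilpotency of $\Sigma$.

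The article is arranged as follows. We collect background and introduce linked pairs in \S\ref{sec:prelim}, and we construct the quasi-triangulated structure in \S\ref{sec:qt}. The main result is proved in \S\ref{sec:main}. Finally, in \S\ref{sec:cluster} we obtain a converse to Shah's theorem on quotients of cluster categories, and give examples.

\section{Preliminaries}\label{sec:prelim}

Subcategories are always full, additive and closed under isomorphisms. We write $[\CX]$ for the ideal of morphisms that factor through an object of $\CX$.

\subsection{Preabelian categories}

\begin{defn}\cite{Rump}
An additive category is \emph{preabelian} if it has kernels and cokernels. It is \emph{quasi-abelian} if, in addition, pullbacks of cokernels are cokernels and pushouts of kernels are kernels.
\end{defn}

A \emph{kernel-cokernel pair} is a pair $(i,p)$ such that $i$ is a kernel of $p$ and $p$ is a cokernel of $i$. In a preabelian category, each kernel and each cokernel belongs to such a pair. Hence, a preabelian category is quasi-abelian if its kernel-cokernel pairs form an exact structure. We say that a morphism $h$ \emph{splits} if $h=hth$ for some morphism $t$.

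\subsection{Extriangulated categories}

Let $(\CC,\BE,\mathfrak{s})$ be an extriangulated category, with axioms labelled as in \cite{NP}. A conflation $A\to B\to C$ has \emph{class} $\delta\in\BE(C,A)$ if it realises $\delta$. We use the following facts and their duals.

\begin{lem}\label{lem:facts}
Let $A\xto{x}B\xto{y}C$ be a conflation with class $\delta$.
\begin{enumerate}[\upshape(i)]
\item \emph{\cite[Cor. 3.12]{NP}} For $M\in\CC$, the sequence
\[
\CC(C,M)\to\CC(B,M)\to\CC(A,M)\xto{a\mapsto a_*\delta}\BE(C,M)\to\BE(B,M)\to\BE(A,M)
\]
is exact.
\item \emph{\cite[Prop. 1.20]{LN}} If $f\colon A\to D$ is a morphism and $D\xto{d}E\xto{e}C$ has class $f_*\delta$, then there is a conflation $A\xto{\col{-f}{x}}D\oplus B\xto{(d\ g)}E$ with class $e^*\delta$.
\item \emph{\cite[Prop. 3.15]{NP}} If $A\xto{x'}B'\to C'$ has class $\delta'$, then there are an object $E$ and conflations $B'\to E\to C$ and $B\to E\to C'$ with classes $x'_*\delta$ and $x_*\delta'$, respectively.
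\end{enumerate}
\end{lem}

Let $\CX$ be a subcategory. We call $\delta\in\BE(C,A)$, and any conflation with class $\delta$, \emph{$\CX$-monic} if $a_*\delta=0$ for all $a\colon A\to X$ with $X\in\CX$. Equivalently, every such $a$ factors through the inflation. The notion \emph{$\CX$-epic} is dual. These extensions form additive subfunctors $\BE^{\CX}$ and $\BE_{\CX}$ of $\BE$.

\begin{lem}\label{lem:structures}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item \emph{\cite[Props. 3.16, 3.19]{HLN}} An additive subfunctor of $\BE$ whose deflations are closed under composition defines an extriangulated structure on $\CC$. This applies to $\BE^{\CX}$, $\BE_{\CY}$ and $\BE^{\CX}\cap\BE_{\CY}$.
\item \emph{\cite[Rem. 2.18, Prop. 3.30]{NP}} Extension-closed subcategories, and quotients by subcategories of projective-injective objects, inherit extriangulated structures.
\item \emph{\cite[Cor. 3.18]{NP}} If all inflations are monic and all deflations are epic, then the conflations form an exact structure.
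\end{enumerate}
\end{lem}

Write $\Cone(\CX,\CY)$ for the class of objects $C$ with a conflation $X\to Y\to C$, and $\CoCone(\CX,\CY)$ for the class of objects $A$ with a conflation $A\to X\to Y$, where $X\in\CX$ and $Y\in\CY$.

\begin{defn}\cite[Defs. 2.1, 2.3]{LN}
A \emph{cotorsion pair} is a pair $(\CU,\CV)$ of subcategories, closed under direct summands, with $\BE(\CU,\CV)=0$ and $\CC=\Cone(\CV,\CU)=\CoCone(\CV,\CU)$. Two cotorsion pairs $(\CS,\CT)$ and $(\CU,\CV)$ form a \emph{twin cotorsion pair} if $\CS\subseteq\CU$, or equivalently $\CV\subseteq\CT$.
\end{defn}

In a cotorsion pair, $\CU={}^{\perp_1}\CV$ and $\CV=\CU^{\perp_1}$, where $\perp_1$ denotes orthogonality with respect to $\BE$. Thus, both classes are extension-closed.

\subsection{Quasi-triangulated categories}

Let $\CB$ be an additive category with an additive endofunctor $\Sigma$. A \emph{right triangulation} is a class of \emph{right triangles} $A\xto{f}B\xto{g}C\xto{h}\Sigma A$ satisfying the axioms of a triangulation, except that $\Sigma$ need not be invertible and triangles only rotate forwards (see \cite{BM}). In a right triangle, each of $g$, $h$, $\Sigma f$ is a weak cokernel of its predecessor, and $f$ determines the triangle up to an isomorphism that is the identity on $A$ and $B$. Left triangulations are dual. The basic example is the following version of a construction from \cite{BM}; see \cite[\S3]{ZZ}, \cite[\S3]{Tat} or \cite[\S2.2]{ZhZ}.

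\begin{prop}\label{prop:stable}
Suppose each object $A$ of an extriangulated category has a conflation $A\to I\to\sigma A$ with $I$ injective, with class $\lambda_A$ say. Then the quotient by the injectives is right triangulated with suspension $\sigma$. Its right triangles are the sequences isomorphic to some $A\to B\to C\xto{h}\sigma A$, where $A\to B\to C$ is a conflation with class $h^*\lambda_A$.
\end{prop}

\begin{defn}\cite[Def. II.1.1]{BR}
Let $\Sigma$ be left adjoint to $\Omega\colon\CB\to\CB$, with counit $\varepsilon$. For $\alpha\colon A\to\Omega C'$, put $\alpha^{\flat}=\varepsilon_{C'}\circ\Sigma\alpha$. A right triangulation for $\Sigma$ and a left triangulation for $\Omega$ make $\CB$ \emph{pretriangulated} if the following condition and its dual hold.
\begin{enumerate}
\item[(P)] Let $A\xto{f}B\xto{g}C\xto{h}\Sigma A$ be a right triangle and $\Omega C'\xto{f'}A'\xto{g'}B'\xto{h'}C'$ a left triangle. If $\alpha\colon A\to\Omega C'$ and $\beta\colon B\to A'$ satisfy $\beta f=f'\alpha$, then there exists $\gamma\colon C\to B'$ with $\gamma g=g'\beta$ and $h'\gamma=\alpha^{\flat}h$.
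\end{enumerate}
\end{defn}

\begin{defn}\cite[\S1.2]{MNO}
A pretriangulated category $\CB$ with an extriangulated structure $\BF$ is \emph{quasi-triangulated} if there are natural homomorphisms
\[
\partial^{+}\colon\BF(C,A)\to\CB(C,\Sigma A),\qquad\partial^{-}\colon\BF(C,A)\to\CB(\Omega C,A)
\]
such that the following hold.
\begin{enumerate}[(Q1)]
\item If $A\xto{f}B\xto{g}C$ is a conflation with class $\delta$, then $(f,g,\partial^{+}\delta)$ is a right triangle and $(\partial^{-}\delta,f,g)$ is a left triangle.
\item For $\delta\in\BF(C,A)$, we have $\Sigma(\partial^{-}\delta)=-\partial^{+}\delta\circ\varepsilon_C$.
\item The middle morphism of every right triangle is a deflation, and the middle morphism of every left triangle is an inflation.
\end{enumerate}
\end{defn}

This notion is self-dual.

\subsection{Linked pairs}

Let $\CT$ and $\CU$ be subcategories of the extriangulated category $\CC$. Put $\CW=\CT\cap\CU$ and $\oC=\CC/[\CW]$. We use the same symbol for a morphism and its image in $\oC$. Define
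\begin{align*}
\CC^{-}&=\{X\mid\text{there is a $\CT$-monic conflation $X\to W\to X'$ with $W\in\CW$}\},\\
\CC^{+}&=\{X\mid\text{there is a $\CU$-epic conflation $X'\to W\to X$ with $W\in\CW$}\}.
\end{align*}
These subcategories contain $\CW$, and $\oC(\CC^{-},\CT)=0=\oC(\CU,\CC^{+})$.

\begin{defn}\label{def:linked}
The pair $(\CT,\CU)$ is \emph{linked} if the following conditions hold.
\begin{enumerate}[(L1)]
\item We have $\CU\subseteq\CC^{-}$ and $\CT\subseteq\CC^{+}$.
\item In the definition of $\CC^{-}$ (respectively, $\CC^{+}$), the object $X'$ can be chosen in $\CC^{-}$ (respectively, $\CC^{+}$).
\item Each $X\in\CC^{-}$ admits a $\CT$-monic conflation $U\to X\oplus W\to Z$ with $U\in\CU$, $W\in\CW$ and $Z\in\CC^{+}$. Dually, each $X\in\CC^{+}$ admits a $\CU$-epic conflation $Z\to X\oplus W\to T$ with $T\in\CT$, $W\in\CW$ and $Z\in\CC^{-}$.
\end{enumerate}
Its \emph{heart} is $\oH=\CH/[\CW]$, where $\CH=\CC^{-}\cap\CC^{+}$.
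\end{defn}

\begin{prop}\label{prop:cotorsion}
Let $(\CS,\CT)$ and $(\CU,\CV)$ be cotorsion pairs satisfying \emph{(C1)} and \emph{(C2)}. Then $(\CT,\CU)$ is linked, and
\[
\CS\subseteq\CC^{-}=\CoCone(\CW,\CS),\qquad\CV\subseteq\CC^{+}=\Cone(\CV,\CW).
\]
\end{prop}

\begin{proof}
By duality, we need only prove one half of each statement. A conflation that ends in $\CS$ is $\CT$-monic, so $\CoCone(\CW,\CS)\subseteq\CC^{-}$. For $S\in\CS$, choose a conflation $S\to T\to S'$ with $T\in\CT$ and $S'\in\CS$. Then $T\in\CS\cap\CT\subseteq\CW$, and so $\CS\subseteq\CC^{-}$.

Now let $X$ satisfy $\oC(X,\CT)=0$. This holds for $X\in\CC^{-}$, and for $X\in\CU$ by (C2). Choose a conflation $X\xto{t}T\xto{s}S$ with $T\in\CT$ and $S\in\CS$. We may write $t=ba$, where $a$ has codomain in $\CW$, and then $a=ct$ for some $c$. Since $(1_T-bc)t=0$, we have $1_T=bc+ds$ for some $d\colon S\to T$. As $S\in\CC^{-}$, the morphism $d$ lies in $[\CW]$, and hence so does $1_T$. Therefore, $\BE(T,\CV)=0$ and $T\in\CW$. This proves $\CC^{-}=\CoCone(\CW,\CS)$, as well as (L1) and (L2).

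For (L3), choose a conflation $V\to U\xto{u}X$ with class $\rho$ and a conflation $U\to W\to S$ with class $\lambda$, where the objects lie in $\CV$, $\CU$, $\CW$ and $\CS$, as indicated. By (ET4), there are conflations
\begin{equation}\label{eq:ET4}
V\to W\to Z\quad\text{and}\quad X\xto{z}Z\xto{e}S
\end{equation}
with classes $\rho'$ and $u_*\lambda$, respectively, such that $z^*\rho'=\rho$. In particular, $Z\in\CC^{+}$. Lemma \ref{lem:facts} (ii) gives a conflation $U\to X\oplus W\to Z$ with the $\CT$-monic class $e^*\lambda$.
\end{proof}

\begin{example}\label{exa:linked}
\leavevmode
\begin{enumerate}[(i)]
\item A twin cotorsion pair satisfies (C1). If $U\to T\to S$ is a conflation with $U\in\CU$, $T\in\CT$ and $S\in\CS$, then $T\in\CT\cap\CU$, so (C2) holds too. By Proposition \ref{prop:cotorsion}, our heart is the one from \cite{Nak2,LN}.
\item Suppose instead that $\CU\subseteq\CS$ and $\CS\cap\CT=\CU\cap\CV$. Then (C1) is clear, and (C2) holds because every morphism from $\CS$ to $\CT$ factors through $\CS\cap\CT$. For a $t$-structure, the choice $\CT=\CD^{\geq1}$ and $\CU=\CD^{\leq-n}$ with $n\geq1$ gives the extended heart $\CD^{\leq0}\cap\CD^{\geq1-n}$.
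\item A subcategory $\CW$ is \emph{strongly functorially finite} \cite{ZZ} precisely when $\CC^{-}=\CC^{+}=\CC$ for $\CT=\CU=\CW$. In this case $(\CW,\CW)$ is linked, with heart $\CC/[\CW]$. This covers every functorially finite subcategory of a triangulated category, extension-closed or not.
\end{enumerate}
\end{example}

\section{The heart is quasi-triangulated}\label{sec:qt}

Throughout this section, $(\CT,\CU)$ is a linked pair in an arbitrary extriangulated category $\CC$. Using (L2), we fix for $X\in\CC^{-}$ and $Y\in\CC^{+}$ conflations
\[
X\to W^X\to\sigma X\qquad\text{and}\qquad\omega Y\to W_Y\to Y,
\]
with $W^X,W_Y\in\CW$, $\sigma X\in\CC^{-}$ and $\omega Y\in\CC^{+}$. The first has a $\CT$-monic class $\lambda_X$, and the second has a $\CU$-epic class $\rho_Y$. Every statement below has a dual, which we use freely.

\begin{lem}\label{lem:closure}
Let $A\xto{x}B\to C$ be a $\CT$-monic conflation.
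\begin{enumerate}[\upshape(i)]
\item If $B\in\CC^{-}$, then $A\in\CC^{-}$.
\item If $A,C\in\CC^{-}$, then $B\in\CC^{-}$.
\item If $A,B\in\CC^{-}$, then $C\in\CC^{-}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\CT$-monic inflations compose. Suppose $A\in\CC^{-}$, and apply Lemma \ref{lem:facts} (iii) to the given conflation and to $A\to W^A\to\sigma A$. The resulting conflation $W^A\to E\to C$ splits, so we obtain a conflation $B\to W^A\oplus C\to\sigma A$ with the $\CT$-monic class $x_*\lambda_A$. Thus, (ii) follows from (i). If $B\in\CC^{-}$, then $W^A\oplus C\in\CC^{-}$ by (ii). Applying (i) to the split conflation $C\to W^A\oplus C\to W^A$ gives (iii).
\end{proof}

Consequently, $(\CC^{-},\BE^{\CT})$ is an extriangulated category with enough injectives, and its injectives are the summands of objects of $\CW$. By Proposition \ref{prop:stable}, the category $\oCm=\CC^{-}/[\CW]$ is right triangulated with suspension $\sigma$. Dually, $\oCp$ is left triangulated with loop functor $\omega$.

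The connecting morphisms are described as follows. If $A\in\CC^{-}$ and $\delta\in\BE(C,A)$ is $\CT$-monic, then by the dual of Lemma \ref{lem:facts} (i) there is a morphism $h_\delta\colon C\to\sigma A$, unique in $\oC$, with $h_\delta^*\lambda_A=\delta$. For $f\colon X\to A$ in $\CC^{-}$, the morphism $\sigma f$ is determined by $(\sigma f)^*\lambda_A=f_*\lambda_X$. Dually, if $C\in\CC^{+}$ and $\delta$ is $\CU$-epic, then there is a morphism $d_\delta\colon\omega C\to A$, unique in $\oC$, with $(d_\delta)_*\rho_C=\delta$.

\begin{lem}\label{lem:exact}
Let $A\xto{x}B\xto{y}C$ be a $\CT$-monic conflation with class $\delta$, where $A\in\CC^{-}$. For every $M\in\CC$, the morphisms $h_\delta$, $y$ and $x$ induce an exact sequence
\[
\oC(\sigma A,M)\to\oC(C,M)\to\oC(B,M)\to\oC(A,M).
\]
\end{lem}

\begin{proof}
Let $m\colon B\to M$ satisfy $mx=ba$, where $a$ has codomain in $\CW$. Then $a=a'x$ for some $a'$, and $m-ba'$ factors through $y$. This gives exactness at $\oC(B,M)$, for any $\CT$-monic conflation. The dual of Lemma \ref{lem:facts} (ii) yields a conflation $B\to C\oplus W^A\to\sigma A$ with the $\CT$-monic class $x_*\lambda_A$, whose morphisms are $y$ and $-h_\delta$ in $\oC$. Exactness at $\oC(C,M)$ follows.
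\end{proof}

\begin{lem}\label{lem:adjoint}
For $X\in\CC^{-}$ and $Y\in\CC^{+}$, there is a natural isomorphism
\[
\oC(X,\omega Y)\to\oC(\sigma X,Y),\quad a\mapsto a^{\natural},\qquad\text{determined by}\quad a_*\lambda_X+(a^{\natural})^*\rho_Y=0.
\]
\end{lem}

\begin{proof}
We have $a_*\lambda_X=0$ if and only if $a$ factors through $X\to W^X$, that is, if and only if $a\in[\CW]$. So $a\mapsto a_*\lambda_X$ embeds $\oC(X,\omega Y)$ in $\BE(\sigma X,\omega Y)$. Dually, $c\mapsto c^*\rho_Y$ embeds $\oC(\sigma X,Y)$ in the same group. Since $\lambda_X$ is $\CT$-monic, the pushout of $a_*\lambda_X$ along $\omega Y\to W_Y$ vanishes, and hence $a_*\lambda_X=c^*\rho_Y$ for some $c$. By duality, the two images coincide. Naturality follows from the equations defining $\sigma$ and $\omega$ on morphisms.
\end{proof}

\begin{prop}\label{prop:reflection}
Let $X\in\CC^{-}$, and let $U\to X\oplus W\to Z$ be a conflation as in \emph{(L3)}. Then $Z\in\CH$, and the component $X\to Z$ induces a bijection $\oC(Z,M)\to\oC(X,M)$ for every $M\in\CC^{+}$.
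\end{prop}

\begin{proof}
By (L1) and Lemma \ref{lem:closure} (iii), we have $Z\in\CH$. Both $\oC(U,M)$ and $\oC(\sigma U,M)\cong\oC(U,\omega M)$ vanish, because $M,\omega M\in\CC^{+}$. Now apply Lemma \ref{lem:exact}.
\end{proof}

Thus, the inclusion $\oH\to\oCm$ has a left adjoint $L$ with unit $\ell_X\colon X\to LX$. We choose $\ell_X=1_X$ for $X\in\CH$. Dually, the inclusion $\oH\to\oCp$ has a right adjoint $R$ with counit $r_Y\colon RY\to Y$. Define endofunctors of $\oH$ by
\[
\Sigma=L\sigma\qquad\text{and}\qquad\Omega=R\omega.
\]
For $X,Y\in\CH$, there are natural isomorphisms
\[
\oC(X,\Omega Y)\cong\oC(X,\omega Y)\cong\oC(\sigma X,Y)\cong\oC(\Sigma X,Y).
\]
Hence, $\Sigma$ is left adjoint to $\Omega$, and
\begin{equation}\label{eq:flat}
\alpha^{\flat}\ell_{\sigma X}=(r_{\omega Y}\alpha)^{\natural}\qquad\text{for }\alpha\colon X\to\Omega Y.
\end{equation}

\begin{prop}\label{prop:pretri}
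The heart $\oH$ is pretriangulated. Its right triangles are the sequences isomorphic to
\begin{equation}\label{eq:standard}
A\xto{x}B\xto{\ell_Cy}LC\xto{Lh_\delta}\Sigma A,
\end{equation}
where $A\xto{x}B\xto{y}C$ is a $\CT$-monic conflation with class $\delta$ and $A,B\in\CH$. Its left triangles are described dually.
\end{prop}

\begin{proof}
Call a morphism $f$ of $\oCm$ an \emph{$L$-equivalence} if $Lf$ is invertible. This is equivalent to $\oC(f,M)$ being bijective for all $M\in\CH$, and also, by Proposition \ref{prop:reflection}, for all $M\in\CC^{+}$. Since $\omega$ preserves $\CC^{+}$, Lemma \ref{lem:adjoint} shows that $\sigma$ preserves $L$-equivalences. Therefore, $\kappa_X=L\sigma\ell_X\colon L\sigma X\to\Sigma LX$ is a natural isomorphism.

For a right triangle $\Delta=(X\xto{f}Y\xto{g}Z\xto{h}\sigma X)$ of $\oCm$, put $L\Delta=(Lf,Lg,\kappa_X\circ Lh)$. Declare the right triangles of $\oH$ to be the sequences isomorphic to some $L\Delta$. This class contains $0\to A\xto{1}A\to0$, and every morphism of $\oH$ begins one of its members. It is closed under rotation by the naturality of $\kappa$.

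Let $\Delta'$ be a right triangle of $\oCm$ beginning with $Lf$, and complete $(\ell_X,\ell_Y)$ to a morphism $(\ell_X,\ell_Y,c)\colon\Delta\to\Delta'$. The morphisms $\ell_X$, $\ell_Y$, $\sigma\ell_X$ and $\sigma\ell_Y$ are $L$-equivalences. Applying $\oC(-,M)$ for $M\in\CH$ and the five lemma, we see that $c$ is one too. So $L\Delta\cong L\Delta'$, by an isomorphism that is the identity on $LX$ and $LY$.

It follows that each right triangle of $\oH$ beginning with $f\colon A\to B$ is isomorphic, by the identity on $A$ and $B$, to $L\Delta$ for a right triangle $\Delta$ of $\oCm$ beginning with $f$. The axiom on completing morphisms and the octahedral axiom are thus obtained by applying $L$ to the corresponding diagrams in $\oCm$. By Lemma \ref{lem:facts} (ii), we may take $\Delta$ to come from a $\CT$-monic conflation $A\to B\oplus W^A\to C$. This gives the description \eqref{eq:standard}. The left triangulation is dual.

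It remains to check (P), since the whole construction is self-dual. We may assume that the right triangle is \eqref{eq:standard} and that the left triangle is
\[
\Omega C'\xto{Rd}RA'\xto{x'r_{A'}}B'\xto{y'}C',
\]
where $A'\xto{x'}B'\xto{y'}C'$ is a $\CU$-epic conflation with class $d_*\rho_{C'}$ and $B',C'\in\CH$. Given $\alpha$ and $\beta$, choose representatives $a$ of $r_{\omega C'}\alpha$ and $b$ of $r_{A'}\beta$. Then $bx=da$ in $\oC$. Lemma \ref{lem:facts} (ii) provides a conflation
\[
\omega C'\xto{\col{-d}{v}}A'\oplus W_{C'}\xto{(x'\ g)}B'\qquad\text{with class }(y')^*\rho_{C'}.
\]
The morphisms $\col{b}{0}x$ and $\col{-d}{v}(-a)$ agree in $\oC$. As $x$ is $\CT$-monic, we can alter $\col{b}{0}$ by a morphism in $[\CW]$ so that they agree in $\CC$. Then (ET3) yields $c\colon C\to B'$ with $cy=x'b$ in $\oC$ and
\[
(y'c)^*\rho_{C'}=-a_*\delta=-h_\delta^*a_*\lambda_A=(a^{\natural}h_\delta)^*\rho_{C'}.
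\]
Hence, $y'c=a^{\natural}h_\delta$ in $\oC$. Define $\gamma\colon LC\to B'$ by $\gamma\ell_C=c$. Then $\gamma\ell_Cy=x'r_{A'}\beta$. By \eqref{eq:flat}, we also have $y'\gamma\ell_C=\alpha^{\flat}\ell_{\sigma A}h_\delta=\alpha^{\flat}(Lh_\delta)\ell_C$, so $y'\gamma=\alpha^{\flat}Lh_\delta$, as required.
\end{proof}

Put $\BF=\BE^{\CT}\cap\BE_{\CU}$. By Lemma \ref{lem:closure} (ii) and its dual, $\CH$ is extension-closed in $(\CC,\BF)$, and the objects of $\CW$ are projective-injective there. So $\BF$ induces an extriangulated structure on $\oH$ by Lemma \ref{lem:structures}.

The key step is to recognise its deflations. Morphisms in $[\CW]$ act as zero on $\CW$-epic extensions by pullback, so $\BE_{\CW}(-,T)$ is a functor on $\oC$. Call a morphism $p\colon Y\to Z$ of $\oC$ \emph{$\CT$-faithful} if $p^*\colon\BE_{\CW}(Z,T)\to\BE_{\CW}(Y,T)$ is injective for all $T\in\CT$.

\begin{lem}\label{lem:deflation}
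Every $\CT$-faithful morphism $p\colon Y\to Z$ with $Y,Z\in\CH$ is a deflation in $\oH$.
\end{lem}

\begin{proof}
The dual of Lemma \ref{lem:facts} (ii) gives a conflation $K\to Y\oplus W_Z\xto{(p\ w)}Z$ whose class $\theta$ is a pushout of $\rho_Z$. Thus, $\theta$ is $\CU$-epic. Let $t\colon K\to T$ with $T\in\CT$. Then $t_*\theta\in\BE_{\CW}(Z,T)$ and $p^*t_*\theta=t_*p^*\theta=0$, so $t_*\theta=0$. Hence, $\theta$ is also $\CT$-monic. Finally, $K\in\CC^{-}$ by Lemma \ref{lem:closure} (i), and $K\in\CC^{+}$ by the dual of Lemma \ref{lem:closure} (iii).
\end{proof}

\begin{thm}\label{thm:qt}
The heart of a linked pair in an extriangulated category is quasi-triangulated.
\end{thm}

\begin{proof}
For $A,C\in\CH$ and $\delta\in\BF(C,A)$, put $\partial^{+}\delta=\ell_{\sigma A}h_\delta$ and $\partial^{-}\delta=d_\delta r_{\omega C}$. These are additive and natural by the uniqueness of $h_\delta$ and $d_\delta$. Condition (Q1) holds by Proposition \ref{prop:pretri}.

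For (Q2), write $r=r_{\omega C}$. Then
\[
\sigma(d_\delta r)^*\lambda_A=(d_\delta)_*r_*\lambda_{\Omega C}=-(r^{\natural})^*(d_\delta)_*\rho_C=-(h_\delta r^{\natural})^*\lambda_A,
\]
so $\sigma(\partial^{-}\delta)=-h_\delta r^{\natural}$ in $\oC$. Since $r^{\natural}=\varepsilon_C\ell_{\sigma\Omega C}$ by \eqref{eq:flat}, applying $L$ gives (Q2).

For (Q3), note that the deflation of any $\CT$-monic conflation is $\CT$-faithful by Lemma \ref{lem:facts} (i). This applies to the morphism $y$ in \eqref{eq:standard}. It also applies to $\ell_C$, which is isomorphic in $\oC$ to the deflation of a conflation as in (L3). The composite $\ell_Cy$ is therefore $\CT$-faithful, and so it is a deflation by Lemma \ref{lem:deflation}. The statement for left triangles is dual.
\end{proof}

\section{Main result: precisely when \texorpdfstring{$\oH$}{the heart} is quasi-abelian}\label{sec:main}

We begin with four results on an arbitrary quasi-triangulated category $\CB$, with extension functor $\BF$. It is observed in \cite[\S1.2]{MNO} that $\CB$ is quasi-abelian when $\Sigma=0$. We make no assumption on $\Sigma$.

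\begin{lem}\label{lem:cokernel}
Let $X\xto{f}Y\xto{g}C\xto{h}\Sigma X$ be a right triangle in $\CB$.
\begin{enumerate}[\upshape(i)]
\item If $f$ has a cokernel $p$, then $p$ is a deflation and $h$ splits.
\item If $h$ splits and $\CB$ is idempotent complete, then $f$ has a cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $p\colon Y\to Z$ be a cokernel of $f$. Since $g$ is a weak cokernel, we have $p=qg$ and $g=sp$ for some $q$ and $s$, and then $qs=1_Z$. Choose a left triangle $\Omega Z\xto{e}F\xto{k}C\xto{q}Z$. As $e\circ\Omega q=0$ and $\Omega q$ is a split epimorphism, we have $e=0$. So $k$ is a kernel of $q$, and $q$ is isomorphic to the projection $F\oplus Z\to Z$. Thus, $q$ is a deflation. So is $g$ by (Q3), and hence so is $p=qg$.

Next, $(1-sq)g=0$ gives $1-sq=th$ for some $t$. From $hsp=hg=0$ we get $hs=0$, and therefore $hth=h$.

(ii) Suppose $h=hth$, and write the idempotent $1-th$ as $sq$ with $qs=1$. Then $sqg=g$ and $hs=0$. So $p=qg$ is a weak cokernel of $f$. If $mp=0$, then $mq=nh$ for some $n$, and $m=mqs=nhs=0$. Hence, $p$ is epic and is a cokernel of $f$.
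\end{proof}

\begin{prop}\label{prop:exact}
The class of all kernel-cokernel pairs in $\CB$ is an exact structure.
\end{prop}

\begin{proof}
Let $A\xto{f}B\xto{g}C$ be a conflation with class $\delta$. By (Q1), we have
\begin{align*}
\partial^{+}\delta=0&\iff g\text{ is epic}\iff\Sigma f\text{ is a split monomorphism},\\
\partial^{-}\delta=0&\iff f\text{ is monic}\iff\Omega g\text{ is a split epimorphism}.
\end{align*}
Consider the additive subfunctor $\BF_0=\Ker\partial^{+}\cap\Ker\partial^{-}$ of $\BF$. Its conflations are the conflations that are kernel-cokernel pairs. Its deflations are the epic deflations $g$ for which $\Omega g$ is a split epimorphism, and these are closed under composition. By Lemma \ref{lem:structures} (i) and (iii), the $\BF_0$-conflations form an exact structure.

It remains to show that any kernel-cokernel pair $X\xto{i}Y\xto{p}Z$ is a conflation. By Lemma \ref{lem:cokernel} (i), there is a conflation $K\xto{k}Y\xto{p}Z$, with class $\delta$ say. Since $k$ is a weak kernel of $p$, we have $k=iq$ and $i=ks$ with $qs=1_X$. The idempotent $e=1_K-sq$ satisfies $ke=0$, and so $e=\partial^{-}\delta\circ\varphi$ for some $\varphi\colon K\to\Omega Z$.

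As $p$ is epic, $\Sigma k$ is a split monomorphism, and $ke=0$ forces $\Sigma e=0$. Thus, $(\varphi e)^{\flat}=\varphi^{\flat}\circ\Sigma e=0$, which means $\varphi e=0$. Therefore, $e=e^2=\partial^{-}\delta\circ\varphi e=0$. So $q$ is an isomorphism, and $(i,p)$ is a conflation.
\end{proof}

\begin{lem}\label{lem:criterion}
The category $\CB$ has cokernels if and only if it is idempotent complete and every morphism $Z\to\Sigma X$ splits.
\end{lem}

\begin{proof}
The condition is sufficient by Lemma \ref{lem:cokernel} (ii). Suppose $\CB$ has cokernels. Then it is idempotent complete. Applying (Q3) to the right triangle $X\to0\to\Sigma X\xto{-1}\Sigma X$, we obtain a conflation $K\to0\to\Sigma X$, with class $\delta$ say. By (Q1) and the uniqueness of right triangles, $\partial^{+}\delta$ is invertible.

Given $h\colon Z\to\Sigma X$, a conflation with class $h^*\delta$ yields a right triangle whose last morphism is $\partial^{+}\delta\circ h$. This splits by Lemma \ref{lem:cokernel} (i), and hence so does $h$.
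\end{proof}

\begin{lem}\label{lem:symmetry}
If every morphism $Z\to\Sigma X$ in $\CB$ splits, then so does every morphism $\Omega Y\to X$.
\end{lem}

\begin{proof}
Put $A=\Omega Y$. Dually to the previous proof, there is a conflation $A\to0\to M$, with class $\delta$ say, and $M\cong\Sigma A$ by (Q1). By Lemma \ref{lem:facts} (i), the map $\CB(A,X)\to\BF(M,X)$ given by $g\mapsto g_*\delta$ is bijective for every $X$.

Let $g\colon A\to X$, and realise $g_*\delta$ by $X\to C\xto{h}M$. By assumption, $h=hth$ for some $t$. Choose $a\colon A\to A$ with $a_*\delta=(1-ht)^*\delta$. Lemma \ref{lem:facts} (ii) gives a conflation $A\xto{-g}X\to C$ with class $h^*\delta$. Since $a_*h^*\delta=(h-hth)^*\delta=0$, we have $a=ug$ for some $u$. On the other hand,
\[
(g-ga)_*\delta=g_*(ht)^*\delta=t^*h^*(g_*\delta)=0.
\]
Hence, $g=ga=gug$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
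Let $\oH$ be the heart of a linked pair $(\CT,\CU)$ in an extriangulated category. Then the kernel-cokernel pairs in $\oH$ form an exact structure, and the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\oH$ is quasi-abelian;
\item $\oH$ has cokernels;
\item $\oH$ has kernels;
\item $\oH$ is idempotent complete and every morphism $Z\to\Sigma X$ in $\oH$ splits; and
\item $\oH$ is idempotent complete and every morphism $\Omega Y\to X$ in $\oH$ splits.
\end{enumerate}
These conditions hold whenever $\Sigma=0$.

Suppose, moreover, that $(\CT,\CU)$ comes from cotorsion pairs $(\CS,\CT)$ and $(\CU,\CV)$ satisfying \emph{(C1)} and \emph{(C2)}. Then, up to isomorphism in $\oH$, the objects $\Sigma X$ are those of $\CS\cap\CH$ and the objects $\Omega Y$ are those of $\CV\cap\CH$. Furthermore, $\Sigma=0$ if and only if $((\CS,\CT),(\CU,\CV))$ is a twin cotorsion pair.
\end{thm}

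\begin{proof}
By Theorem \ref{thm:qt}, the preceding results and their duals apply to $\oH$. The first assertion is Proposition \ref{prop:exact}. Lemma \ref{lem:criterion} gives (ii)$\iff$(iv) and (iii)$\iff$(v), and Lemma \ref{lem:symmetry} gives (iv)$\iff$(v). Together, (ii) and (iii) imply (i) by Proposition \ref{prop:exact}, and (i) implies (ii) by definition. If $\Sigma=0$, then the middle morphism of any right triangle is an epic weak cokernel, so (ii) holds.

Now consider the case of cotorsion pairs. By Proposition \ref{prop:cotorsion}, we may choose each $\sigma X$ in $\CS$. For an object $X\in\CS$, the object $Z$ in \eqref{eq:ET4} lies in $\CS$, because $\CS$ is extension-closed. Also, $Z\cong LX$ by Proposition \ref{prop:reflection}. Therefore, every suspension is isomorphic to an object of $\CS\cap\CH$.

Conversely, let $M\in\CS\cap\CH$, and choose a conflation $V\to W\to M$ with $V\in\CV$ and $W\in\CW$. It is $\CT$-monic, so $V\in\CC^{-}\cap\CV\subseteq\CH$ and $\Sigma V\cong LM=M$. The statement about $\Omega$ is dual.

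If $\CS\subseteq\CU$, then the objects of $\CS\cap\CH$ vanish in $\oH$, since $\oC(\CU,\CC^{+})=0$. So $\Sigma=0$. Conversely, suppose $\Sigma=0$ and let $X\in\CS$. The object $Z\in\CS\cap\CH$ in \eqref{eq:ET4} is then zero in $\oH$, so $1_Z$ factors through $\CU$ and $\rho'=0$. Hence, $\rho=z^*\rho'=0$, and $X$ is a direct summand of $U$. This shows $\CS\subseteq\CU$.
\end{proof}

\begin{rem}
By Example \ref{exa:linked} (i), Theorem \ref{thm:main} contains the theorem of \cite{LYZ} that hearts of twin cotorsion pairs are quasi-abelian, and with it \cite[Thm. 3.4]{Shah}. By Example \ref{exa:linked} (iii), it applies to $\CC/[\CW]$ for every strongly functorially finite $\CW$. The hereditary-like subcategories of \cite{LLZ} have $\Sigma=0$, so that result is recovered too. In general, such a quotient is quasi-abelian as soon as it has kernels or cokernels. In particular, it is never semi-abelian without being quasi-abelian.
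\end{rem}

The next example shows that neither (C1) nor (C2) can be omitted from Theorem \ref{thm:main}, even when $\CC$ is triangulated. From now on, $k$ is an algebraically closed field and $[1]$ denotes the shift of a triangulated category.

\begin{example}\label{exa:sharp}
Let $\Lambda$ be the $k$-algebra whose indecomposable projectives, and the morphisms between them, are given by
\[
P_1\xto{a}P_2\xto{b}P_3\xleftarrow{c}P_4,\qquad ba=0.
\]
It has global dimension $2$, so $\proj\Lambda$ is preabelian. In $\proj\Lambda$, the morphism $b$ is a cokernel of $a$, but its pullback along $c$ is the zero morphism $P_1\to P_4$. Thus, $\proj\Lambda$ is not quasi-abelian. We realise it as a heart in two ways.

(i) Let $\CC=\mathsf{K}^b(\proj\Lambda)$. Let $\CK^{\geq n}$ (respectively, $\CK^{\leq n}$) consist of the objects isomorphic to complexes concentrated in degrees at least (respectively, at most) $n$. Brutal truncation shows that $(\CS,\CT)=(\CK^{\geq-1},\CK^{\leq-1})$ and $(\CU,\CV)=(\CK^{\geq1},\CK^{\leq1})$ are cotorsion pairs. We have $\CW=0$ and $\Hom_{\CC}(\CU,\CT)=0$, so (C2) holds. The heart is $\CK^{\geq0}\cap\CK^{\leq0}\simeq\proj\Lambda$.

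(ii) Let $\CD=\mathsf{D}^b(\fmod\Lambda)$, with its standard $t$-structure and Serre functor $\nu$, and put $E=k\oplus k[2]$. Let $\CC$ be the perfect derived category of the triangular dg algebra with two diagonal entries $\Lambda$ and off-diagonal entry $E\otimes_k\Lambda$. Its objects are given by triples $X=(X_1,X_2,\varphi\colon E\otimes X_1\to X_2)$ with $X_1,X_2\in\CD$. There are fully faithful triangle functors $i,j\colon\CD\to\CC$,
\[
iY=(0,Y,0),\qquad jY=(E^*\otimes Y,Y,\mathrm{ev}),
\]
with left adjoints $X\mapsto\Cone\varphi$ and $X\mapsto X_2$, respectively. The subcategories $\CT=j(\CD^{\geq1})$ and $\CV=i(\nu^{-1}\CD^{\geq1})$ are therefore reflective and closed under extensions and $[-1]$. By \cite{KV}, they are coaisles of $t$-structures. So they give cotorsion pairs $(\CS,\CT)$ and $(\CU,\CV)$ with $\CS\cap\CT=0=\CU\cap\CV$, and (C1) holds.

An object $X$ lies in $\CU$ if and only if $\Cone\varphi\in\nu^{-1}\CD^{\leq-1}$, and $\nu^{-1}\CD^{\leq-1}\subseteq\CD^{\leq1}$ as $\Lambda$ has global dimension $2$. For $X=jY$, we have $\Cone\varphi\cong Y[-1]\oplus Y[1]\oplus Y[3]$. So $jY\in\CU$ forces $Y\in\CD^{\leq0}$, and hence $\CW=0$. The heart is then
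\[
\CS[-1]\cap\CV[1]=i(\CD^{\leq0}\cap\nu^{-1}\CD^{\geq0}).
\]
An object $Y\in\CD^{\leq0}$ lies in $\nu^{-1}\CD^{\geq0}$ if and only if $\Hom_{\CD}(Y,\Lambda[n])=0$ for all $n>0$. Inspecting the leftmost term of a minimal projective resolution, we see that this means $Y\in\proj\Lambda$.
\end{example}

\section{An application to the cluster category}\label{sec:cluster}

In this section, $\CC$ is a $\Hom$-finite, Krull-Schmidt, triangulated $k$-category, and $\CW$ is a functorially finite subcategory closed under extensions and direct summands. By the triangulated Wakamatsu lemma \cite[Lem. 2.1]{Jor1}, both
\[
(\CS,\CT)=({}^{\perp_1}\CW,\CW)\qquad\text{and}\qquad(\CU,\CV)=(\CW,\CW^{\perp_1})
\]
are cotorsion pairs. They satisfy (C1) and (C2) because $\CT=\CU$, and their heart is $\oC=\CC/[\CW]$.

If $\CC$ has Serre duality and $R$ is a rigid object, then $\CX_R=\Ker(\Hom_{\CC}(R,-))$ is such a subcategory. The quotient $\CC/[\CX_R]$ is preabelian by \cite{BuM} and quasi-abelian by \cite[Thm. 5.5]{Shah}. We show that in a cluster category there are no other examples. The analogous statement for abelian quotients and cluster-tilting subcategories is due to Liu and Zhou \cite{LZ}.

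\begin{thm}\label{thm:cluster}
Suppose $\CC$ is $2$-Calabi-Yau and that every Auslander-Reiten triangle in $\CC$ has a non-zero middle term. Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\CC/[\CW]$ is quasi-abelian;
\item $\CC/[\CW]$ has cokernels; and
\item ${}^{\perp_1}\CW\subseteq\CW$, that is, ${}^{\perp_1}\CW$ is rigid.
\end{enumerate}
If $\CC$ is the cluster category of a connected acyclic quiver with at least two vertices, then these conditions hold if and only if $\CW=\CX_R$ for some rigid object $R$.
\end{thm}

\begin{proof}
Theorem \ref{thm:main} gives (iii)$\implies$(i)$\iff$(ii). Assume (ii), and suppose that some indecomposable $M\in\CS$ does not lie in $\CW$. The $2$-Calabi-Yau property gives $\CS=\CV$. So, by Theorem \ref{thm:main}, every morphism of $\oC$ with domain or codomain $M$ splits.

The ring $\End_{\CC}M$ is local, and $[\CW](M,M)$ is a proper ideal in it. If $h\colon Z\to M$ satisfies $h=hth$ in $\oC$, then the idempotent $ht$ is $0$ or $1$ in $\oC$. Hence, either $h\in[\CW]$ or $h$ is a split epimorphism in $\CC$. Dually, every morphism $M\to Z$ lies in $[\CW]$ or is a split monomorphism.

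It follows that a minimal right $\CW$-approximation $W\to M$ is minimal right almost split. Its cocone is therefore $\tau M\cong M[1]$ (see \cite[\S I.2]{RV}), and this lies in $\CV$ by Wakamatsu's lemma. Thus, $\Hom_{\CC}(\CW,M[2])=0$, and Serre duality gives $\Hom_{\CC}(M,\CW)=0$. So every morphism $M\to Z$ that is not a split monomorphism is zero. Then the Auslander-Reiten triangle starting at $M$ has zero middle term, a contradiction. This proves (iii).

The cluster categories in the last statement satisfy our hypotheses, and their rigid subcategories contain only finitely many indecomposables up to isomorphism \cite{BMRRT}. So (iii) gives $\CS=\add R[1]$ for a rigid object $R$, and $\CW=\CS^{\perp_1}=\CX_R$. The converse is \cite[Thm. 5.5]{Shah}.
\end{proof}

Without the $2$-Calabi-Yau property, Theorem \ref{thm:main} does detect quasi-abelian hearts with $\Sigma\neq0$. The quotient below is an example of Koenig and Zhu \cite{KZ}; see also \cite{GJ}.

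\begin{example}\label{exa:KZ}
Let $\CC$ be the stable module category of the self-injective Nakayama algebra with two simple modules and Loewy length $3$. Its indecomposables may be labelled $M_i$, for $i\in\mathbb{Z}/4\mathbb{Z}$, so that $M_i[1]=M_{i+3}$ and $\Hom_{\CC}(M_i,M_j)$ is $k$ for $j\in\{i,i+1\}$ and zero otherwise.

The subcategory $\CW=\add M_0$ is rigid, and hence extension-closed. We find $\CS=\add(M_0\oplus M_1)$ and $\CV=\add(M_0\oplus M_3)$. So the two cotorsion pairs do not form a twin cotorsion pair, and $\CW$ is not hereditary-like.

The heart is given by $M_1\to M_2\to M_3$ with zero composite, and its suspensions are the objects of $\add M_1$. There are no non-zero morphisms from $M_2$ or $M_3$ to $M_1$, so every morphism into a suspension splits. By Theorem \ref{thm:main}, the heart is quasi-abelian; in fact, it is the module category of the quiver $A_2$.
\end{example}

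\end{document}
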